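\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}

\title{Non-revisiting paths and the Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that any two vertices of a polyhedral map on the non-orientable surface of genus $3$ are joined by a path that revisits no face. This was the last surface for which the $W_v$-path conjecture was undecided, so the conjecture holds exactly for Euler characteristic $\chi\ge -1$. We also show that on the remaining surfaces local connectivity $5-2\chi$ guarantees such a path, and that this bound is tight for all even $\chi\le -8$.
\end{abstract}

\section{Introduction}

All surfaces in this article are closed and connected. A {\em map} is a finite graph cellularly embedded in a surface, and faces are taken together with their boundary. A map is {\em polyhedral} if its graph is simple with minimum degree at least $3$, each face is bounded by a cycle, and two different faces intersect in a vertex, in an edge, or not at all. A path {\em revisits} a face if its intersection with that face has more than one component, and a path that revisits no face is a {\em $W_v$-path}.

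Klee and Wolfe conjectured that any two vertices of a simple polytope are joined by a path that revisits no facet (see \cite{Kl}). This is equivalent to the Hirsch conjecture, which Santos disproved in high dimension \cite{Sa}. Klee also proposed the statement for more general cell complexes. For surfaces, the {\em $W_v$-path conjecture} says that any two vertices of a polyhedral map are joined by a $W_v$-path. It was proven for the sphere by Klee \cite{Kl}, for the projective plane and the torus by Barnette \cite{Ba1,Ba2}, and for the Klein bottle by Pulapaka and Vince \cite{PV2}. On the other hand, Pulapaka and Vince \cite{PV1} gave counterexamples on all orientable surfaces of genus at least $2$ and all non-orientable surfaces of genus at least $4$. This leaves one surface, the connected sum $\mathbb{N}_3$ of three projective planes, which has Euler characteristic $-1$. It is recorded as the only open case in \cite{PV2} and again in \cite{PYZ}.

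Where the conjecture fails, one can ask for additional conditions that guarantee a $W_v$-path. Face-width at least $4$ is such a condition \cite{PV2}. Plummer, Ye and Zha \cite{PYZ} considered the {\em local connectivity} $\kappa(x,y)$, the largest number of internally disjoint paths between $x$ and $y$. They asked for the smallest number $f(\Sigma)\ge 3$ so that in polyhedral maps on the surface $\Sigma$ any two vertices with $\kappa(x,y)\ge f(\Sigma)$ are joined by a $W_v$-path. They proved $3-\chi\le f(\Sigma)\le 9-4\chi$ for surfaces of Euler characteristic $\chi\le -2$, and $f(\mathbb{N}_3)\le 13$. The exact value was left open for every surface with $\chi<0$.

We will prove the $W_v$-path conjecture for $\mathbb{N}_3$, which completes the list of surfaces on which it holds. For the other surfaces with $\chi<0$ we will improve the upper bound to $f(\Sigma)\le 5-2\chi$, and prove equality for all even $\chi\le -8$. This includes all orientable surfaces of genus at least $5$.

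\section{Basic results and notation}

We refer to \cite{MT} for background. The graph of a polyhedral map is $3$-connected, and its faces are bounded by induced cycles. The union $\Delta_x$ of the faces containing a vertex $x$ is a closed disc bounded by a cycle $C_x$. We say that a map {\em has property $W$} if any two of its vertices are joined by a $W_v$-path.

\begin{rem}\label{rem:basic}~
\begin{description}
\item[(i):] In a subdivision of a polyhedral map, a path does not revisit a face if and only if its vertices in this face are consecutive. So if the vertex sequence of a path $Q$ is a subsequence of that of a path $P$, then $Q$ revisits only faces that $P$ revisits.
\item[(ii):] In a polyhedral map, a path in the boundary of a face is a $W_v$-path, unless it consists of all but one of the edges of this boundary. In particular, two vertices of the same face are joined by a $W_v$-path.
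\item[(iii):] Let $M$ be a map on a surface other than the sphere, so that each face is bounded by a cycle and the intersection of any two faces is connected or empty. Then $M$ is a subdivision of a polyhedral map. If this polyhedral map has property $W$, so has $M$.
\end{description}
\end{rem}

\begin{proof}
Parts (i) and (ii) are immediate. For (iii), suppress the vertices of degree $2$. Then no two faces share two consecutive edges. A loop would force both of its faces to be monogons, and parallel edges would force all faces incident with them to be digons. Both are possible only on the sphere.

Now let $x$ be an inner vertex of a subdivided edge with an end $x'$. Both faces at $x$ contain $x'$, so a $W_v$-path starting at $x'$ can be shortened, or extended along the subdivided edge, to one starting at $x$. The same applies to the other end of the path, and the case of two vertices on the same subdivided edge is trivial.
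\end{proof}

We will use the following known cases of the conjecture.

\begin{thm}[\cite{Ba2,PV2}]\label{thm:known}
Polyhedral maps on the torus and on the Klein bottle have property $W$.
\end{thm}

Let $x,y$ be vertices of a polyhedral map on a surface $\Sigma$ other than the sphere, and assume that no face contains both. Everything that we define or prove for $x$ will also be used for $y$.

An {\em $x$-face} is a face containing $x$, and an {\em $x$-exit} is a neighbour of $x$. The exits divide $C_x$ into paths, one for each $x$-face. A face is {\em ordinary} if it contains neither $x$ nor $y$. A path $P$ from $x$ to $y$ is {\em tame} if its vertices on $C_x$ form an initial segment of $P-x$ with only one $x$-exit, and its vertices on $C_y$ form a final segment of $P-y$ with only one $y$-exit. A tame path can only revisit ordinary faces.

If $G$ is a face not containing $x$, the components of $G\cap C_x$ are the {\em $x$-contacts} of $G$. For each $x$-face $A$, the set $G\cap A$ lies in a single contact. An {\em $x$-chord} is an arc through the interior of $G$ that joins vertices of two different $x$-contacts.

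The components of $C_x\cap C_y=\Delta_x\cap\Delta_y$ are paths, possibly single vertices. We call them {\em touchings} and denote their number by $k$. For an $x$-face or $y$-face $E$, we write $T(E)$ for the set of touchings that meet $E$. If $k\ge 1$, the $k$ parts of $C_x$ from one touching to the next are the {\em $x$-gaps}. A gap is {\em free} if it has an exit as an inner vertex. At each of the two ends of a touching, an $x$-gap and a $y$-gap enclose an angle outside $\Delta_x\cup\Delta_y$, which we call a {\em corner}. A touching that is a single vertex also has two corners.

A {\em link} is an arc through the interior of an ordinary face from a vertex of $C_x$, its {\em $x$-end}, to a vertex of $C_y$, its {\em $y$-end}. In a {\em system} of links, different links lie in different faces. The ends of our links will not lie in touchings, with one exception: in the last step of the proof of Theorem~\ref{thm:main}, one link has its $x$-end and another its $y$-end in the same corner, the first being nearer to the $x$-gap. We think of these two ends as moved slightly into the $x$-gap and the $y$-gap, respectively.

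The {\em regions} of a system are the components left after removing $\Delta_x$, $\Delta_y$ and the links from $\Sigma$. If there is at least one touching or link, the boundary walks of a region consist alternately of parts of $C_x$ and parts of $C_y$, separated by corners or links. These parts, which may be single vertices, are the {\em $x$-sides} and {\em $y$-sides} of the region, and we say that the region is {\em bounded} by these corners and links. A region that is an open disc is a {\em lune} if it has one $x$-side, and a {\em quadrangle} if it has two. The following count is the one that underlies \cite[Lemma 3.1]{PYZ}.

\begin{lem}\label{lem:euler}
If the total number of touchings and links is $n\ge 1$, there are at least $n-4+2\chi(\Sigma)$ lunes. In case of equality, all other regions are quadrangles.
\end{lem}

\begin{proof}
Let $r(R)\ge 1$ be the number of $x$-sides of a region $R$, so $\sum r(R)=n$. The union of $\Delta_x$, $\Delta_y$ and the links has Euler characteristic $2-n$, so $\sum\chi(R)=\chi(\Sigma)-2+n$ and
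\[\sum_R \bigl(r(R)-2\chi(R)\bigr)=4-2\chi(\Sigma)-n .\]
A summand is $-1$ for a lune, $0$ for a quadrangle, and positive otherwise.
\end{proof}

\section{Guaranteeing $W_v$-paths on $\mathbb{N}_3$}

In this section we prove our main result.

\begin{thm}\label{thm:main}
Any two vertices of a polyhedral map on $\mathbb{N}_3$ are joined by a $W_v$-path.
\end{thm}

Assume that this is false. Let $M$ be a polyhedral map on $\Sigma=\mathbb{N}_3$ without property $W$ that has as few faces as possible and, subject to this, as few edges as possible. Let $x,y$ be vertices not joined by a $W_v$-path. No face contains both of them. We keep this notation until the end of the proof.

We will show that the chords at $x$ fill a subsurface of Euler characteristic at most $-1$, and so do the chords at $y$. There is no room for two disjoint subsurfaces of this kind, so chords of the two types must cross. They can only be forced to cross in a corner, and this will be excluded with Lemma~\ref{lem:euler}.

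\begin{lem}\label{lem:chords}~
\begin{description}
\item[(i):] No face is a triangle, and an $x$-contact contains at most one $x$-exit.
\item[(ii):] Each $x$-exit is an end of an $x$-chord.
\item[(iii):] No $x$-chord is homotopic, with fixed ends, to a path in $C_x$.
\end{description}
\end{lem}

\begin{proof}
(i) Suppose that $T$ is a triangular face. Delete its edges and join a new vertex $z$ in its interior to its three vertices. Any two faces of the new map still have a connected or empty intersection, and there is one face fewer. By Remark~\ref{rem:basic} (iii) and minimality, it has a $W_v$-path from $x$ to $y$. Omitting $z$ gives a path in $M$ that can only revisit $T$. If it does, we join its first and last vertex in $T$ by an edge of $T$, and obtain a $W_v$-path in $M$, a contradiction.

A contact with two exits would contain the whole path that some $x$-face has on $C_x$. This path has at least two edges, so it does not lie in a second face.

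(ii) Suppose that no chord ends at the exit $a$. Let $A$ be a face containing $x$ but not $a$, and $G$ a face containing $a$ but not $x$. As $G$ has only one $x$-contact, and this contact contains no exit of $A$, the faces $A$ and $G$ are disjoint. So after contracting $xa$, the faces are still bounded by cycles and have connected or empty intersections. By minimality there is a $W_v$-path $P'$ from the new vertex to $y$.

If the first edge of $P'$ comes from an edge at $x$, then $P'$ is a $W_v$-path in $M$. Otherwise we put the edge $xa$ in front of it. The faces that contain $x$ but not $a$ do not contain the first edge of $P'$, so they meet $P'$ only in its first vertex. So again we get a $W_v$-path in $M$.

(iii) Such a chord $c$, closed by an arc through the interior of $\Delta_x$, would be a contractible simple closed curve. So $c$ and a path $I$ in $C_x$ would bound a disc $Z$ whose interior is disjoint from $\Delta_x$. Choose $c$ so that $I$ is as short as possible, and let $G$ be the face of $c$. The ends of $c$ are not in a common $x$-face, so $I$ has an exit $a$ as an inner vertex. If $a\notin G$, a chord at $a$ lies in $Z$. If $a\in G$, one of the ends of $c$ is not in the contact of $a$, and we can join it to $a$ by a chord in $G\cap Z$. Both cases contradict the choice of $c$.
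\end{proof}

The next lemma is the only place where Theorem~\ref{thm:known} is used.

\begin{lem}\label{lem:fill}
Let $\mathcal{C}$ be a set of $x$-chords with pairwise disjoint interiors, so that each $x$-exit is an end of one of them. Let $K$ be the union of $\Delta_x$ and these chords, and let $K^+$ be the union of $K$ and those components of $\Sigma\setminus K$ that are open discs. If $y\notin K^+$, then $\chi(K^+)\le -1$.
\end{lem}

\begin{proof}
A boundary walk of a component of $\Sigma\setminus K$ consists alternately of chords and paths in $C_x$. These paths have no exit as an inner vertex, so each lies in one $x$-face. As the ends of a chord are not in a common $x$-face, each boundary walk runs along chords at least twice. So there are at most $|\mathcal{C}|$ boundary walks.

Suppose that $\chi(K^+)\ge 0$. As $\chi(K)=1-|\mathcal{C}|$, at least $|\mathcal{C}|-1$ components are discs. The component $U$ containing $y$ is not a disc. So it is the only other component, $\chi(U)=-1$, and $U$ has a single boundary walk, consisting of two chords $c_1,c_2$ and two paths $J,J'$ in $C_x$. For $i\in\{1,2\}$ let $c_i$ lie in the face $G_i$ and have ends $p_i\in J$ and $q_i\in J'$. Let $A\supseteq J$ and $A'\supseteq J'$ be $x$-faces. We have $p_i\notin A'$ and $q_i\notin A$, so $J\cap A'=J'\cap A=\emptyset$. In particular, $J$ and $J'$ are disjoint.

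If $G_1=G_2$, each of $J,J'$ is a vertex or an edge of this face. Then no edge of $M$ enters $U$, although $y\in U$. So $G_1\ne G_2$. The closure $\overline U$ is a surface with one boundary curve, and $G_i\cap\overline U$ is one of the two halves into which $c_i$ cuts $G_i$.

We construct a map $M'$ from $\overline U$. Turn $c_i$ into a path $p_iz_iq_i$ with a new vertex $z_i$. Attach a disc to the boundary of $\overline U$, and divide it by a new path $z_1x'z_2$ into two faces $A_0\supset J$ and $A_0'\supset J'$. The new surface has Euler characteristic $0$, and all faces are bounded by cycles. The intersections of faces are inherited from $M$, with $A_0,A_0'$ in place of $A,A'$, and extended along the new edges. The only one that could be disconnected is that of the halves of $G_1$ and $G_2$. For this, $G_1\cap G_2$ would have to be an edge that meets $\overline U$ just in its two ends. But then $p_1=p_2$ and $q_1=q_2$ would form a $2$-cut of $M$. So by Remark~\ref{rem:basic} (iii) and Theorem~\ref{thm:known}, there is a $W_v$-path $P'$ from $x'$ to $y$ in $M'$.

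The path $P'$ meets both $A_0$ and $A_0'$ in initial segments, so it cannot meet both $J$ and $J'$. By symmetry we may assume that it avoids $J'$ and that $p_1$ is its last vertex in $\{p_1,p_2\}$. The part $R$ of $P'$ from $p_1$ to $y$ is a path in $M$. The only faces of $M$ that can meet $R-p_1$ are $A$, $G_1$, $G_2$ and the faces in $\overline U$, and $R$ revisits none of them.

If $p_1$ is an exit, let $Q$ be the edge $xp_1$. Otherwise let $Q$ be a path from $x$ to $p_1$ in the boundary of $A$ that uses no edge of $J$. Then $Q$ is a $W_v$-path that meets $\overline U$ only in $p_1$. A face revisited by $Q\cup R$ must meet $Q-p_1$ and $R-p_1$, and must avoid $p_1$. This leaves only $G_2$, with $p_2\ne p_1$. But $G_2\cap A$ is $p_2$ or an edge of $C_x$ at $p_2$, so it does not meet $Q-p_1$. So $Q\cup R$ is a $W_v$-path from $x$ to $y$, a contradiction.
\end{proof}

We now turn to the touchings. A touching is {\em $x$-outer} if it contains an $x$-exit or is at an end of a free $x$-gap, and {\em $x$-inner} otherwise. It is {\em outer} if it is both $x$-outer and $y$-outer.

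\begin{lem}\label{lem:touch}
Let $A$ be an $x$-face and $B$ a $y$-face.
\begin{description}
\item[(i):] An outer touching contains no exit, and no touching contains two exits.
\item[(ii):] $|T(A)\cap T(B)|\le 1$.
\item[(iii):] In the order along $A\cap C_x$, the first and the last element of $T(A)$ are $x$-outer, and all others are $x$-inner.
\end{description}
\end{lem}

\begin{proof}
(i) Suppose that a $y$-outer touching contains an $x$-exit. Let $\gamma$ be a shortest path in $C_y$ from an $x$-exit $a$ in this touching to a $y$-exit $b$ that does not meet $C_x$ again after leaving the touching. Then $\gamma$ lies in one $y$-face, and together with $xa$ and $by$ it forms a tame path. By Remark~\ref{rem:basic} (ii) this is a $W_v$-path, a contradiction. So a touching with an $x$-exit contains no $y$-exit. It therefore lies in an $x$-contact of a single $y$-face, and Lemma~\ref{lem:chords} (i) applies.

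(ii) A touching in $T(A)\cap T(B)$ has no $x$-exit or no $y$-exit. So it is contained in $A$ or in $B$, and it meets the connected set $A\cap B$.

(iii) By (i), each element of $T(A)$ meets the path $A\cap C_x$ in a connected set. The statement now follows from the definitions.
\end{proof}

We call the $x$-end $w$ of a link {\em normal} if its $x$-contact contains no $x$-exit different from $w$.

\begin{lem}\label{lem:lune}~
\begin{description}
\item[(i):] Let $L$ be a lune so that the links bounding it have normal $x$-ends. If an exit $a$ is an inner vertex of the $x$-side of $L$, then some face lying in the closure of $L$ has an $x$-chord from $a$ to the $y$-end of a link bounding $L$. In particular, this $y$-end lies in a touching.
\item[(ii):] No lune is bounded by two corners, and $k\le 6$.
\end{description}
\end{lem}

\begin{proof}
(i) Take a chord at $a$, and let $H$ be its face. The angle of $H$ at $a$ lies in $L$. If $H$ contained a link, this link would bound $L$, and we could join $a$ to its $x$-end inside $H\cap L$. By Lemma~\ref{lem:chords} (iii) the two vertices would be in the same contact, although the $x$-end is normal. So $H$ lies in the closure of $L$. Again by Lemma~\ref{lem:chords} (iii), the chord does not end on the $x$-side. The only other points of $C_x$ that can be on the boundary of $L$ are $y$-ends of links.

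(ii) By (i), the two sides of such a lune would lie in an $x$-face $A$ and a $y$-face $B$. The two ends of the $x$-side would be different vertices of $A\cap B$. So the $x$-side would be an edge of $A\cap B$, and not a gap. Now Lemma~\ref{lem:euler}, applied without links, gives $k\le 6$.
\end{proof}

Let $v$ be an outer touching. It lies in a unique $x$-face $A$ and a unique $y$-face $B$. A {\em turn} at $v$ is a pair $(\alpha,\beta)$ of paths, where $\alpha$ runs from $v$ along a free $x$-gap to the first exit $a$, and $\beta$ runs from $v$ along a free $y$-gap to the first exit $b$. We also speak of a turn {\em on $A$} and {\em on $B$}, and we write $t(E)$ for the number of turns on a face $E$.

We assign a link to each turn. The path from $x$ to $y$ through the tree $\alpha\cup v\cup\beta$ is tame, so it revisits an ordinary face. An ordinary face has a connected or empty intersection with each of the paths $\alpha\cup v$ and $v\cup\beta$. So the revisited face avoids $v$ and meets both $\alpha$ and $\beta$. For a face $F$ with these two properties, let $w$ be its vertex on $\alpha$ nearest to $a$, and $u$ its vertex on $\beta$ nearest to $b$. Let $\alpha_F$ be the part of $\alpha$ between $a$ and $w$, and $\beta_F$ the part of $\beta$ between $u$ and $b$. Choose $F$ so that the total length of $\alpha_F$ and $\beta_F$ is as small as possible. The {\em link of the turn} is an arc through $F$ from $w$ to $u$.

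Both ends of this link are normal, and we have $F\cap A\subseteq\alpha-v$ and $F\cap B\subseteq\beta-v$. Furthermore
\begin{equation}\label{eq:extreme}
\mbox{no face other than $F$ meets both $\alpha_F$ and $\beta_F$.}
\end{equation}
Indeed, every face $H$ that meets both paths contains $w$ and $u$. If $H$ avoids $v$, this follows from the choice of $F$. If $H$ meets $v$, it holds because $H\cap A$ and $H\cap B$ are at most edges. So if there were such a face $H\neq F$, then $wu$ would be an edge, and the tame path through $\alpha_F$, $wu$ and $\beta_F$ would be a $W_v$-path. By (\ref{eq:extreme}), $wu$ is not an edge.

\begin{lem}\label{lem:turn}
With this notation, the following holds in every system of links.
\begin{description}
\item[(i):] Let the link of a turn bound a lune $L$, and assume that $F$ contains no vertex of a touching that is an end of a link bounding $L$. Let $\gamma$ be the path from $w$ to $u$ in the boundary of $F$ on the side of $L$. Then $\gamma$ meets $C_x$ only in the contact of $w$, and $C_y$ only in the contact of $u$. Furthermore, some ordinary face $H\ne F$ contains an inner vertex of $\gamma$ and a vertex of $\alpha_F-w$ or $\beta_F-u$.
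\item[(ii):] No lune is bounded by the link of a turn and a corner.
\item[(iii):] The links of the turns on a face $E$ lie in pairwise different faces, no lune is bounded by two of them, and $k+t(E)\le 6$.
\end{description}
\end{lem}

\begin{proof}
(i) A vertex of $\gamma$ on $C_x$ lies on the $x$-side of $L$, and it can be joined to $w$ inside $F\cap L$. So the first statement follows from Lemma~\ref{lem:chords} (iii). As $w$ and $u$ are normal, the path from $x$ to $y$ through $\alpha_F$, $\gamma$ and $\beta_F$ is tame, and it revisits an ordinary face $H\ne F$. Each of the three parts is a $W_v$-path by Remark~\ref{rem:basic} (ii), and the second statement follows with (\ref{eq:extreme}).

(ii) Suppose that $L$ is such a lune, and take $H$ as in (i). By symmetry we may assume that $H$ meets $\alpha_F-w$, so $w\ne a$. By Lemma~\ref{lem:lune} (i), $a$ is not an inner vertex of the $x$-side of $L$. So this side is the part of $\alpha$ from $w$ to $v$, the corner belongs to $v$, and $\alpha_F-w$ is disjoint from the closure of $L$. As $F$ avoids $v$, each inner vertex of $\gamma$ lies in $L$ or is an inner vertex of a side of $L$. So $H$ lies in the closure of $L$, a contradiction.

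(iii) Two different turns on $E$ have different paths $\beta,\beta'$ in the same $y$-face, or different paths $\alpha,\alpha'$ in the same $x$-face. By symmetry we may assume the former, and we call the $y$-face $B$. The faces of the two links meet $B$ in disjoint sets, so they are different. Inside $B\cap C_y$, the two $y$-ends are separated by a touching. So a $y$-side joining them would contain all $y$-exits outside $B$ as inner vertices. There is such an exit, as $y$ has degree at least $3$. By Lemma~\ref{lem:lune} (i), the two links do not bound a lune. With (ii) and Lemma~\ref{lem:lune} (ii), the system of the links of all turns on $E$ has no lunes, and Lemma~\ref{lem:euler} gives $k+t(E)\le 6$.
\end{proof}

\begin{lem}\label{lem:outer}
All touchings are outer. In particular, no exit lies in a touching, and $|T(E)|\le 2$ for each $x$-face or $y$-face $E$.
\end{lem}

\begin{proof}
We may assume $k\ge 1$, and we use Lemma~\ref{lem:touch} throughout.

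Suppose first that no touching is outer. Let $v$ be $x$-outer. Then $v$ is $y$-inner, and it lies in a $y$-face $B$ whose first and last touchings $v_1\ne v_2$ are $y$-outer and therefore $x$-inner. Let $A_i$ be the $x$-face containing $v_i$. We have $A_1\ne A_2$ and $v\notin T(A_1)\cup T(A_2)$. If the two end touchings of $T(A_1)$ were the same as those of $T(A_2)$, every touching would be in $T(A_1)\cup T(A_2)$. So, counting $v$, at least four touchings are $x$-outer. By symmetry at least four others are $y$-outer, which contradicts $k\le 6$.

So there is an outer touching $v$, and $k\le 5$ by Lemma~\ref{lem:turn} (iii).

Suppose that $k=5$, so $t(E)\le 1$ for all $E$. Then one of the $x$-gaps at $v$ is not free. So the $x$-face $A$ containing $v$ meets a second $x$-outer touching $v'$. As $t(A)\le 1$, the touching $v'$ is $y$-inner. It lies in a $y$-face $B'$ with $|T(B')|\ge 3$ and $v\notin T(B')$. By symmetry there is an $x$-face $A'$ with $|T(A')|\ge 3$ and $v\notin T(A')$. But then $|T(A')\cap T(B')|\ge 2$, a contradiction.

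So $k\le 4$. An $x$-inner and a $y$-inner touching would again give faces $A',B'$ with at least three touchings each, two of them common. So we may assume that all touchings are $x$-outer. Then no touching contains a $y$-exit, so each lies in just one $y$-face. Suppose that some touching is $y$-inner, and let $B$ be its $y$-face. Then $|T(B)|\ge 3$, and the first and last elements of $T(B)$ are outer. An $x$-gap that is not free lies in one $x$-face, so it does not join two elements of $T(B)$. If $T(B)$ contains all touchings, all $x$-gaps are free and $t(B)=4$. Otherwise $k=4$, and the fourth touching is alone in its $y$-face. So it is outer and has a free $x$-gap. Then at most one $x$-gap is not free, and $t(B)\ge 3$. In both cases $k+t(B)\ge 7$, a contradiction.
\end{proof}

Consider a corner of a touching that lies in the $x$-face $A$ and the $y$-face $B$. We call the corner {\em crossed} if it contains angles of two different faces $G$ and $G'$, with $G'$ nearer to the $x$-gap than $G$, so that $G$ contains an $x$-exit not in $A$, and $G'$ contains a $y$-exit not in $B$.

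\begin{lem}\label{lem:crossed}
There is a crossed corner. In particular, $k\ge 1$.
\end{lem}

\begin{proof}
As no exit lies in a touching, the chords at exits lie in ordinary faces. Let $H$ be an ordinary face. An $x$-contact and a $y$-contact of $H$ can only meet at a corner, and there we place the $x$-contact on the side of the $x$-gap. In this way all contacts of $H$ are cyclically ordered along its boundary.

An $x$-contact with an exit $a$ and a $y$-contact with an exit $b$ cannot be consecutive in this order. Otherwise the part of the boundary of $H$ between $a$ and $b$, or the edge $ab$ if it exists, would give a tame path. By Remark~\ref{rem:basic} (ii) this would be a $W_v$-path.

Choose one vertex in each contact, namely the exit if there is one, and fix a direction around $H$. If $H$ has at least two $x$-contacts, we draw a chord between chosen vertices for each $x$-contact $X$ that contains an exit. If one of the two neighbours of $X$ in the cyclic order is an $x$-contact, we join $X$ to it. Otherwise we join $X$ to the next $x$-contact in the fixed direction, and call the chord {\em long}. A chord obtained twice is drawn only once. We do the same for $y$.

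Two chords of the same type do not interlace, and a chord that is not long interlaces with no other chord. Suppose that a long $x$-chord starting at $X$ interlaces with a long $y$-chord starting at $Y$. The $x$-chord passes over a run of $y$-contacts, which must contain exactly one end of the $y$-chord. If this end is in $Y$, the run consists of $Y$ alone. Otherwise the $y$-chord passes over the preceding run of $x$-contacts, which consists of $X$ alone. In both cases $X$ and $Y$ are consecutive, which is impossible. So all chords can be drawn with disjoint interiors, and with their ends in the cyclic order described above.

We do this for all ordinary faces. Let $K_x$ be the union of $\Delta_x$ and the $x$-chords drawn, and define $K_y$ analogously. By Lemma~\ref{lem:chords} (ii), each exit is an end of a chord that was drawn.

Suppose that no corner is crossed. An $x$-chord ending in a corner has as its other end an exit outside the $x$-face of this corner, and the same holds for $y$. So in each corner, all $x$-chords are nearer to the $x$-gap than all $y$-chords. We can therefore make $K_x$ and $K_y$ disjoint, by sliding the ends of these chords slightly into their gaps and pulling $\Delta_x$ and $\Delta_y$ apart along the touchings. This changes neither the regular neighbourhood of $K_x$ nor that of $K_y$, up to isotopy.

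By Lemma~\ref{lem:chords} (iii), each of the connected sets $K_x,K_y$ contains a non-contractible closed curve, so neither lies in a disc. So the sets $K_x^+$ and $K_y^+$ of Lemma~\ref{lem:fill} are disjoint, and both have Euler characteristic at most $-1$. After removing disjoint regular neighbourhoods of these two sets from $\Sigma$, no component of the rest is a disc. This gives $\chi(\Sigma)\le -2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a crossed corner. Let $z$ be its vertex, $g_x$ and $g_y$ its gaps, $v$ its touching, and $A$ and $B$ the $x$-face and $y$-face containing $v$. Among the faces in this corner with an $x$-exit $a^*\notin A$, let $G$ be the one nearest to $g_y$. Among those with a $y$-exit $b^*\notin B$, let $G'$ be the one nearest to $g_x$. The order in the corner is $g_x,G',G,g_y$. Let $c$ be a link in $G$ with $x$-end $a^*$ and $y$-end $z$, and let $d$ be a link in $G'$ with $x$-end $z$ and $y$-end $b^*$.

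For $E\in\{A,B\}$ let $\mathcal{S}_E$ consist of $c$, $d$ and the links of all turns on $E$. The faces of the latter links do not contain $z$, so $\mathcal{S}_E$ is a system. By Lemma~\ref{lem:euler} it has at least
\begin{equation}\label{eq:lunes}
k+t(E)-4
\end{equation}
lunes. By Lemmas~\ref{lem:lune} and~\ref{lem:turn}, each lune is bounded by $c$ or $d$.

The region $D_E$ between $d$ and $c$ at $z$ is bounded by $d$, the corner and $c$, so it is not a lune. A lune bounded by $c$ must therefore lie on the other side of $c$, and its $y$-side starts at $z$ and runs along $g_y$. By Lemma~\ref{lem:lune} (i) and the choice of $G$,
\begin{equation}\label{eq:noexit}
\mbox{the $x$-side of a lune bounded by $c$ has no exit as an inner vertex.}
\end{equation}

We first show that $c$ bounds no lune if $g_y$ is free. Suppose that $g_y$ is free and that $L$ is such a lune. Let $\beta$ be the path from $z$ along $g_y$ to the first exit. Some link of $\mathcal{S}_E$ has its $y$-end on $\beta-z$, and $b^*\notin\beta$. So $L$ is bounded by $c$ and the link of a turn on $E$, with $y$-end $u\in\beta-z$. Let $F$ be the face and $w$ the $x$-end of this link. We have $w\in A$: this is clear for $E=A$, and for $E=B$ the turn must be a turn at $v$. As $a^*\notin A$, it follows from (\ref{eq:noexit}) that $w$ is an exit, so $\alpha_F-w$ is empty.

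By Lemma~\ref{lem:turn} (i), an ordinary face $H\ne F$ contains an inner vertex of $\gamma$ and a vertex of $\beta_F-u$. So $u$ is not an exit, and $\beta_F-u$ is the part of $\beta$ beyond $u$. The path $\gamma$ contains neither $z$, which is not in $F$, nor $a^*$, which is not in the contact of $w$. So $H=G$, or $H$ lies in the closure of $L$. This closure meets $\beta$ only between $z$ and $u$, and so does $G$, as $G\cap B$ is $z$ or an edge at $z$. This is a contradiction. By symmetry, $d$ bounds no lune if $g_x$ is free.

If $T(A)=T(B)=\{v\}$, all gaps at $v$ are free. Then there are no lunes and $t(B)=4$, which contradicts (\ref{eq:lunes}). So by symmetry we may assume $T(B)=\{v,v''\}$ with $v''\ne v$. By Lemma~\ref{lem:touch} (ii), each $x$-gap between $v$ and $v''$ is free. For $k=2$ this gives $t(B)=4$. For $k=3$ the third touching has a free $x$-gap leading to $v$ or $v''$, so $t(B)\ge 3$. For $k\ge 4$ we have $t(B)\ge 2$. In each case $k+t(B)\ge 6$, so $\mathcal{S}_B$ has at least two lunes. So neither $g_x$ nor $g_y$ is free. In particular $|T(A)|=2$, and the same argument applies to $A$. In both systems $\mathcal{S}_A$ and $\mathcal{S}_B$, there are exactly two lunes, one bounded by $c$ and one by $d$. By Lemma~\ref{lem:euler}, the regions $D_A$ and $D_B$ are quadrangles.

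Consider $\mathcal{S}_B$. No link ends at an inner vertex of $g_y$, so the lune of $c$ is bounded by $c$ and a corner of $v''$. By (\ref{eq:noexit}), its $x$-side runs from $v''$ along a free gap to the first exit, which is $a^*$. So this side is the path $\alpha$ of a turn at $v''$. The link of this turn belongs to $\mathcal{S}_B$ and does not enter the lune, so it ends at $a^*$, on the other side of $c$. The link $e$ that follows $c$ at $a^*$ on that side is therefore the link of a turn on $B$. Let $F$ be its face and $u\in B$ its $y$-end. The boundary of the quadrangle $D_B$ consists of $d$, $c$, $e$ and a path $\tau$ in $C_y$ from $u$ to $b^*\ne u$. It meets $C_x$ only in $z$ and $a^*$.

By symmetry, in $\mathcal{S}_A$ the link $e'$ that follows $d$ at $b^*$ is the link of a turn on $A$. It leaves $b^*$ on the side of $d$ on which $D_B$ lies, so it starts inside $D_B$. Its $x$-end lies in $A$ and in no touching, so it is different from $a^*$ and $z$. So $e'$ has to leave $D_B$. It does not lie in $G$ or $G'$, so it meets the interior of $e$, and it lies in $F$. But then there is an arc from $b^*$ to $u$ inside $F\cap D_B$, and this arc is homotopic to $\tau$. By Lemma~\ref{lem:chords} (iii), the vertices $b^*\notin B$ and $u\in B$ are in the same $y$-contact of $F$. This contact contains $b^*$ and an exit of $B$, which contradicts Lemma~\ref{lem:chords} (i).
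\end{proof}

Together with the results of \cite{Kl,Ba1,Ba2,PV2} for $\chi\ge 0$ and the counterexamples of \cite{PV1} for $\chi\le -2$, we get:

\begin{cor}
The $W_v$-path conjecture holds for a surface $\Sigma$ if and only if $\chi(\Sigma)\ge -1$.
\end{cor}

\section{Guaranteeing $W_v$-paths by local connectivity}

In \cite{PYZ} it is shown that two vertices not in a common face are joined by at least $\kappa(x,y)+4\chi-8$ internally disjoint $W_v$-paths, and by at least $\kappa(x,y)-2$ on the projective plane. To improve the general bound we use the following lemma. It is obtained by applying \cite[Lemma 2.3]{PYZ} to a family of paths with as few revisits as possible.

\begin{lem}[\cite{PYZ}]\label{lem:pyz}
Let $x,y$ be vertices of a polyhedral map that are not in a common face. Then there are $\kappa(x,y)$ internally disjoint paths from $x$ to $y$ with the following property. If $P$ is one of them, and an arc through a face $F$ joins different components of $F\cap P$, then this arc and the part of $P$ between its ends form a non-contractible closed curve.
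\end{lem}

\begin{thm}\label{thm:conn}
Let $\Sigma$ be a surface of Euler characteristic $\chi$.
\begin{description}
\item[(i):] If $\chi\le -8$, there is a polyhedral map on $\Sigma$ with vertices $x,y$ not joined by a $W_v$-path, so that $\kappa(x,y)=4-2\chi$ if $\chi$ is even, and $\kappa(x,y)=2-2\chi$ if $\chi$ is odd.
\item[(ii):] In a polyhedral map on $\Sigma$, any two vertices $x,y$ not in a common face are joined by at least $\kappa(x,y)+2\chi-4$ internally disjoint $W_v$-paths.
\end{description}
\end{thm}

\begin{proof}
For part (i), let first $\chi=2-2h$ with $h\ge 5$. As in the examples of \cite{PYZ}, we start with two discs whose boundary cycles $C_x,C_y$ have the same vertices, and complete them to a surface by $4$-gons. We use $4h$ vertices $p_i,q_i,r_i,s_i$ with $i\in\mathbb{Z}_h$, which we call {\em main} vertices. In the non-orientable case let $m=\lceil h/2\rceil$, and choose $l\in\mathbb{Z}_h\setminus\{0,1,-m,m+1\}$. Note that $m\notin\{0,-1\}$ and that $2m+1$ is invertible in $\mathbb{Z}_h$. The cycles and the $4$-gons $X_i,Y_i$ are:
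\[
\begin{array}{c|c|c}
 & \mbox{orientable} & \mbox{non-orientable}\\ \hline
C_x & \dots p_i\,q_i\,s_{i+2}\,r_{i+2}\,p_{i+1}\dots & \dots p_i\,q_i\,r_{i+l}\,s_{i+l}\,p_{i+1}\dots\\
C_y & \dots r_i\,p_i\,q_{i-3}\,s_{i-3}\,r_{i-1}\dots & \dots s_i\,q_i\,p_{i+m+1}\,r_{i+m+1}\,s_{i+2m+1}\dots\\
X_i & p_i\,q_i\,s_i\,r_i & p_i\,q_i\,s_i\,r_i\\
Y_i & q_i\,s_{i+2}\,r_{i+4}\,p_{i+3} & q_i\,r_{i+l}\,s_{i+l+m}\,p_{i+m+1}
\end{array}
\]
Each $4$-gon uses alternately edges of $C_x$ and $C_y$, starting with $C_x$, and each edge lies in one $4$-gon. So we get a surface of Euler characteristic $4h-8h+(2h+2)=\chi$. In the first case all $4$-gons follow the directions of the two cycles, so the surface is orientable. In the second case $X_i$ traverses one edge of $C_x$ forwards and one backwards, so it is not.

Replace the edge $p_iq_i$ by a path $p_ie_ie_i'q_i$. Join these four vertices to a vertex $x$ in the disc bounded by $C_x$, and add the edges $e_ir_i$ and $e_i's_i$ inside $X_i$. In the same way, subdivide the edge of $Y_i$ between its $r$-vertex and its $s$-vertex twice. Join the four vertices of this path to a vertex $y$ in the other disc, and join each of the two new vertices, inside $Y_i$, to the nearer of the two other vertices of $Y_i$. Now $x$ and $y$ have degree $4h$. They are joined by $4h$ internally disjoint paths of length $3$, one through each main vertex, so $\kappa(x,y)=4h=4-2\chi$.

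Apart from triangles, the $x$-faces are pentagons $A_i$, containing the path of $C_x$ from $q_i$ to $p_{i+1}$. Likewise the $y$-faces are triangles and pentagons $B_j$, containing the first four vertices listed for $C_y$, with $j$ in place of $i$. Each main vertex lies in one $A_i$ and one $B_j$. The faces $A_i$ and $B_j$ share their $p$-, $q$-, $r$- or $s$-vertex exactly if $j-i$ equals
\[1,\ 3,\ 2,\ 5\quad\mbox{(orientable case)},\qquad -m,\ 0,\ l-m-1,\ l\quad\mbox{(non-orientable case)},\]
respectively. In both cases the four values are different in $\mathbb{Z}_h$, so $A_i$ and $B_j$ share at most one vertex. Every other face contains at most two main vertices, and if it contains two, it contains an edge of some $A_i$ or $B_j$ between them. So two faces that share two main vertices share the edge between them and nothing else. Two faces that share $x$, $y$ or a subdivision vertex meet in a vertex or an edge by construction. So the map is polyhedral.

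Suppose that $P$ is a $W_v$-path from $x$ to $y$. The main vertices separate $x$ from $y$, so $P$ contains one of them. Up to this vertex $P$ runs in some $A_i$, so its second vertex $v$ is $q_i$ or $p_{i+1}$. From $v$ on, $P$ runs in the face $B_j$ containing $v$. So the vertex $v'$ before $y$ is an $r$- or $s$-vertex of $B_j$. Up to $v'$, the path runs in the face $A_{i'}$ containing $v'$. So $A_{i'}$ and $B_j$ share both $v$ and $v'$, a contradiction.

For odd $\chi$ we take an example for $\chi+1$, and replace the triangle $p_0e_0r_0$ by the embedding of $K_6$ in the projective plane with one face removed. The map remains polyhedral, $\kappa(x,y)$ does not change, and the last argument still applies.

\medskip

For part (ii), take $\kappa=\kappa(x,y)\ge 3$ paths as in Lemma~\ref{lem:pyz}. Let $R$ be a component of the complement of their union, and let its boundary walks run along these paths $2r(R)$ times in total. As in Lemma~\ref{lem:euler} we have $\sum r(R)=\kappa$ and $\sum\chi(R)=\chi-2+\kappa$. So it suffices to show that at most $2r(R)-2\chi(R)$ of the paths revisit a face in $R$, as these numbers add up to $4-2\chi$.

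No face contains both $x$ and $y$. So a path that revisits a face in $R$ has an inner vertex in this face, and lies on the boundary of $R$. This proves the bound if $R$ is not a disc.

So let $R$ be a disc. We regard it as a polygon with $2r$ sides, each a copy of one of the paths, whose vertices are alternately copies of $x$ and $y$. Consecutive sides belong to different paths. Suppose that at least $2r-1$ paths revisit faces in $R$. Then at most one path occurs on two sides.

Let $P$ be one of these paths, and let $F$ be a face in $R$ that it revisits. By Lemma~\ref{lem:pyz}, there is an arc through $F$ from an inner point of a copy of $P$ to a point of $P$ that does not lie on this side of the polygon. The second point is a vertex of the polygon or an inner point of a second copy of $P$. If $F$ contains a vertex of the polygon, we can always take an arc of the first kind, as this vertex does not lie on two copies of $P$. We choose one arc for each path in this way.

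At most one of the arcs is of the second kind, and it is alone in its face. Arcs of the first kind in the same face end at the same vertex of the polygon. So the arcs can be drawn without crossings. Each of them divides the boundary of the polygon into two pieces, and both pieces contain a complete side. Fix one arc, and inside each of its two pieces take a minimal piece cut off by one of the arcs. A complete side in a minimal piece has no end of an arc as an inner point. So at most $2r-2$ sides have an end of an arc as an inner point. But each of the at least $2r-1$ paths has a copy with this property, a contradiction.
\end{proof}

For the function of Plummer, Ye and Zha we get:

\begin{cor}\label{cor:f}
Let $\Sigma$ be a surface of Euler characteristic $\chi$. If $\chi\ge -1$, then $f(\Sigma)=3$. If $\chi\le -2$, then $f(\Sigma)\le 5-2\chi$. For even $\chi\le -8$ we have $f(\Sigma)=5-2\chi$, and for odd $\chi\le -9$ we have $f(\Sigma)\ge 3-2\chi$.
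\end{cor}

\section{Conclusion and further work}

The $W_v$-path conjecture is now decided for every surface: it holds for the sphere, the projective plane, the torus, the Klein bottle and $\mathbb{N}_3$, and for no other. The local connectivity needed to guarantee a $W_v$-path is known exactly for $\chi\ge -1$ and for even $\chi\le -8$, and up to an error of $2$ for odd $\chi\le -9$. We do not know whether $f(\Sigma)=5-2\chi$ also holds for all but finitely many odd $\chi$. For $-7\le\chi\le -2$, the lower bound from \cite{PYZ} and Corollary~\ref{cor:f} give $3-\chi\le f(\Sigma)\le 5-2\chi$, and the exact values remain open.

\end{document}
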